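# A short construction of finitely presented non-amenable torsion-by-cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ol'shanskii and Sapir that, for every sufficiently large odd $n$, some finitely presented non-amenable group is an ascending HNN extension of a finitely generated group of exponent $n$. The group is obtained from a single embedding theorem for groups of exponent $n$, which we prove by geometric small cancellation.

## 1. Introduction

### 1.1. Short history

A group with a non-cyclic free subgroup is not amenable, and von Neumann's problem asks about the converse. The first counterexamples were found by Ol'shanskii [O80]. Adian [A82] then proved that the free Burnside group $B(m,n)$ is not amenable for $m\ge2$ and odd $n\ge665$; a new proof appears in [CST]. These groups are not finitely presented. The first finitely presented counterexample is due to Ol'shanskii and Sapir [OS], who proved the following.

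**Theorem 1.1.** *For all sufficiently large odd $n$ there is a finitely presented group $\mathcal G$ such that:*

1. *$\mathcal G$ is an ascending HNN extension of an infinite finitely generated group of exponent $n$;*
2. *$\mathcal G$ has a normal subgroup of exponent $n$ which is not locally finite and has infinite cyclic quotient;*
3. *$B(2,n)$ embeds in $\mathcal G$;*
4. *$\mathcal G$ is not amenable and has no non-cyclic free subgroups.*

The proof in [OS] combines $S$-machines, graded diagrams and congruence extension embeddings. Ivanov [I05] simplified it considerably. He applies his theorem on HNN extensions in the Burnside variety [I02] to a succession of HNN extensions, analyses an intermediate quotient by diagrams, and then uses the congruence extension theorem of [I03]. The simpler counterexample to von Neumann's problem of Lodha and Moore [LM] is torsion-free, so it does not give Theorem 1.1.

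Our proof uses no result of [OS], [I02], [I03] or [I05]. Apart from Bass–Serre theory and elementary hyperbolic geometry, we quote:

- the geometric small cancellation theorem (Theorem 2.2), which concerns one quotient of an arbitrary group acting on a hyperbolic space;
- three classical facts about $B(m,n)$, also quoted in [OS]: it is not amenable, its finite subgroups are cyclic, and so are the centralizers of its non-trivial elements.

We do not compute a lower bound for $n$.

Throughout, a group *has exponent $n$* if it satisfies the law $x^n=1$, and $G^n$ is the subgroup generated by all $n$-th powers in $G$.

### 1.2. An embedding theorem and the presentation of the group

In this subsection we deduce Theorem 1.1 from the following statement, which is proved in Sections 2–4.

**Theorem 1.2.** *For all sufficiently large odd $n$ the following holds. Let $B=B(k,n)$ with $k\ge2$, let $K$ be a group of exponent $n$, let $I$ be a finite non-empty set, and let $\lambda_{ij}\colon B\to K$ $(i,j\in I)$ be arbitrary homomorphisms. Then $K\times B$ embeds in a group $M$ of exponent $n$ with homomorphisms $u_i,v_j\colon B\to M$ and elements $z_{ij}\in M$ such that*
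$$[u_i(B),v_j(B)]=1,\qquad z_{ij}^{-1}\,u_i(b)v_j(b)\,z_{ij}=\lambda_{ij}(b)\,b\qquad(b\in B,\ i,j\in I).$$

Fix such an $n$, and let $F_0$ be the free group on $x_1,\dots,x_{39}$.

**Corollary 1.3.** *For every $m$ there are words $W_1,\dots,W_m\in F_0$ with the following property. For any elements $y_1,\dots,y_m$ of a group $K$ of exponent $n$, there are a group $M\ge K$ of exponent $n$ and a homomorphism $\theta\colon F_0\to M$ with $\theta(W_s)=y_s$ for all $s$.*

*Proof.* This is clear for $m\le39$. Suppose $m\ge40$. Apply Theorem 1.2 with $k=5$ and $I=\{1,2,3\}$. Let $\lambda_{11}$ be trivial, and let the other eight $\lambda_{ij}$ send the five basis elements $a$ of $B$ to $y_1,\dots,y_{40}$. Then
$$\lambda_{ij}(a)=\big(z_{ij}^{-1}u_i(a)v_j(a)z_{ij}\big)\big(z_{11}^{-1}u_1(a)v_1(a)z_{11}\big)^{-1}.$$
So $y_1,\dots,y_{40}$ are fixed words in the $15+15+9=39$ elements $u_i(a),v_j(a),z_{ij}$. Hence $y_1,\dots,y_m$ are fixed words in $m-1$ elements of an overgroup of exponent $n$, and induction on $m$ finishes the proof. ∎

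**The presentation.** Let $F=F_0*\langle c\rangle$ be the free group on $\mathcal A=\{x_1,\dots,x_{39},c\}$. Put $B=F/F^n$ and $I=\{0,1,\dots,40\}$. Consider the finite list of symbols
$$\phi(x),\quad S(a),\quad U_i(a),\quad V_j(a),\quad Z_{ij}\qquad(x\in\mathcal A\setminus\{c\},\ a\in\mathcal A,\ i,j\in I).$$
Let $m$ be its length, and let the symbols denote the words $W_1,\dots,W_m$ of Corollary 1.3, in some fixed order. This defines homomorphisms $\phi\colon F_0\to F_0$ and $S,U_i,V_j\colon F\to F_0$, and elements $Z_{ij}\in F_0$.

For $1\le i\le39$ let $\alpha_i$ be the endomorphism of $F$ which fixes $F_0$ and sends $c$ to $cx_i$. Define homomorphisms $\mu_{ij}\colon F\to F_0$ as follows:

- $\mu_{ii}=S\alpha_i$ for $1\le i\le39$;
- $\mu_{40,40}$ is the retraction killing $c$;
- all other $\mu_{ij}$ are trivial.

The group $\mathcal G$ has generators $x_1,\dots,x_{39},t$ and the following relations, for all $x\in\mathcal A\setminus\{c\}$, $a,a'\in\mathcal A$ and $i,j\in I$:
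$$t^{-1}xt=\phi(x),\tag{1}$$
$$[\phi(x),S(a)]=1,\qquad[U_i(a),V_j(a')]=1,\tag{2}$$
$$Z_{ij}^{-1}\,U_i(a)V_j(a)\,Z_{ij}=\phi(\mu_{ij}(a))\,S(a),\tag{3}$$
$$S(c)^n=1.\tag{4}$$
Let $G$ be the subgroup of $\mathcal G$ generated by $x_1,\dots,x_{39}$.

**Lemma 1.4.** *The group $G$ has exponent $n$.*

*Proof.* We compute in $\mathcal G$. By (2), both sides of (3) define homomorphisms $F\to\mathcal G$. So (3) holds with any $w\in F$ in place of $a$.

Suppose that $S(w)=1$, and let $1\le i\le40$. Since $\mu_{00},\mu_{0i},\mu_{i0}$ are trivial, (3) gives
$$U_0(w)V_0(w)=U_0(w)V_i(w)=U_i(w)V_0(w)=1.$$
Therefore $U_i(w)V_i(w)=1$. Now (3) gives $\phi(\mu_{ii}(w))=1$, and (1) gives $\mu_{ii}(w)=1$. Thus
$$S(w)=1\quad\Longrightarrow\quad S(\alpha_i(w))=1\ \ (1\le i\le39)\quad\text{and}\quad\mu_{40,40}(w)=1.$$

For $y\in F_0$ we have $\alpha_i(cy)=cx_iy$. Starting from (4), we obtain $S((cy)^n)=1$ for every positive word $y\in F_0$, and hence $y^n=1$. In particular $x_i^n=1$, so every element of $G$ is represented by a positive word. ∎

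**Lemma 1.5.** *If $w\in F$ and $S(w)=1$ in $\mathcal G$, then $w\in F^n$.*

*Proof.* Let $\theta\colon F_0\to K$ be any homomorphism to a group of exponent $n$. Apply Theorem 1.2 to the homomorphisms $\lambda_{ij}\colon B\to K$ induced by $\theta\mu_{ij}$. Then apply Corollary 1.3 to the elements
$$\theta(x),\quad a,\quad u_i(a),\quad v_j(a),\quad z_{ij}$$
of $M$, listed in the same order as the symbols above. We get a group $K'\ge K$ of exponent $n$ and a homomorphism $\theta'\colon F_0\to K'$ such that:

- $\theta'\phi=\theta$;
- the relations (2)–(4) hold under $\theta'$;
- $\ker(\theta'S)=F^n$.

Let $\theta_l$ be the trivial homomorphism for $l\le0$, and put $\theta_{l+1}=\theta_l'$ for $l\ge0$. All these maps take values in the union $K_\infty$ of an ascending chain of groups. For every $l\in\mathbb Z$ we have $\theta_l\phi=\theta_{l-1}$, and (2)–(4) hold under $\theta_l$.

Hence $x\mapsto(\theta_l(x))_{l\in\mathbb Z}$ and $t\mapsto t$ define a homomorphism $\mathcal G\to K_\infty^{\mathbb Z}\rtimes\langle t\rangle$, where $t^{-1}(k_l)_lt=(k_{l-1})_l$. If $S(w)=1$ in $\mathcal G$, then $\theta_1S(w)=1$, so $w\in F^n$. ∎

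*Proof of Theorem 1.1.* By Lemmas 1.4 and 1.5, the image of $S(F)$ in $G$ is isomorphic to $B(40,n)$, which contains $B(2,n)$ as a retract. This proves part 3. By Adian's theorem, $G$ and $\mathcal G$ are not amenable. In particular $G$ is infinite.

By (1), conjugation by $t$ is an injective endomorphism of $G$. The corresponding ascending HNN extension maps onto $\mathcal G$. It satisfies the relations (1)–(4), so this map is an isomorphism. This proves part 1.

The subgroup $\bigcup_{l\ge0}t^lGt^{-l}$ is normal, has exponent $n$, contains $G$, and has infinite cyclic quotient. This proves part 2. A non-cyclic free subgroup would meet this torsion subgroup non-trivially, which is impossible. This proves part 4. ∎

### 1.3. The scheme of the proof of Theorem 1.2 and the plan of the paper

The relations of Theorem 1.2 hold in the fundamental group $\Gamma$ of a graph of groups with two vertices. We must show that the vertex groups survive in $\Gamma/\Gamma^n$. The action of $\Gamma$ on its tree has a simple property: *conjugate elements which fix a common path of three edges are equal.* A coarse form of this property passes to suitable small cancellation quotients, and it controls all the overlaps between relators. This makes the Burnside induction short.

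Section 2 collects the geometric tools. Section 3 carries out the induction, and Section 4 checks the property for $\Gamma$.

Several ideas come from earlier work.

- The plan of conjugating all generators into a subgroup whose exponent is forced by finitely many relations is from [OS], where a related idea is attributed to Rips.
- The substitutions $c\mapsto cx_i$, and the transfer of relations by conjugating diagonal subgroups of direct products, occur in [I05]. Compare also the mitoses of [BDH].
- Corollary 1.3 is a Burnside analogue of the theorem of Higman, Neumann and Neumann [HNN]. Stronger forms are in [OS] and [I03].
- Induction by rescaling and coning off is due to Delzant and Gromov [DG] and was developed by Coulon [C14, C16]. The use of commutators in Lemma 3.2 is standard there.

Theorem 3.6 is of the same kind as the results on HNN extensions in [OS] and [I02], and we claim no priority for its statement. The periodic quotient theorem of [C16] does not cover it, since our loxodromic elements may centralize cyclic groups of order $n$, whose holomorphs have even exponent.

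## 2. Hyperbolic spaces and cones

### 2.1. Isometries

Let a group $G$ act by isometries on a $\delta$-hyperbolic length space $X$, where $\delta>0$ and hyperbolicity is defined by the four point inequality. We say that $g$ *moves $p$ by* $|gp-p|$. The stable length $\|g\|=\lim|g^mp-p|/m$ is at most $|gp-p|$ for every $p$.

If $\|h\|>0$, then $h$ is *loxodromic* and has exactly two fixed points at infinity. Let $E(h)$ be the stabilizer of this pair, and let $E^+(h)$ be the subgroup fixing both points. Every loxodromic $g\in E(h)$ has the same pair of fixed points, because $g^2\in E^+(h)$.

A *segment* is a path, parametrized by arc length, whose length exceeds the distance between its ends by at most $\delta$. A subset is *strongly quasi-convex* if it is $2\delta$-quasi-convex and its induced length metric exceeds the metric of $X$ by at most $8\delta$.

The following facts are standard; see [CDP, Chapters 9, 10], [C16, Section 3] and [C18, Section 2].

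**Lemma 2.1.** *There is an absolute constant $\kappa\ge10$ for which the following hold.*

*(a) Let $d\ge\delta$, and let $g$ move both ends of a segment $\sigma\colon[0,\ell]\to X$ by at most $d$. Then $g$ moves every point of $\sigma$ by at most $d+\kappa\delta$. Moreover, there is $\tau=\pm\|g\|$ such that*
$$|g\sigma(s)-\sigma(s+\tau)|\le\kappa\delta\qquad(\kappa d\le s\le\ell-\kappa d).$$

*(b) For every $g$ and $N$ there is a point $p$ with $|g^mp-p|\le m\|g\|+\kappa\delta$ for $1\le m\le N$.*

*(c) A loxodromic $h$ has a cylinder $Y_h$. This is an unbounded strongly quasi-convex set with stabilizer $E(h)$, which depends only, and equivariantly, on the pair of fixed points of $h$. Each $g\in E^+(h)$ moves every point of $Y_h$ by at most $\|g\|+\kappa\delta$.*

*(d) On $E^+(h)$ there is a homogeneous quasimorphism $\beta$ of defect at most $\kappa\delta$ with $|\beta(g)|=\|g\|$.*

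In (a), the segments $\sigma$ and $g\sigma$ fellow travel away from their ends. The size of the shift is identified by the inequality $\|g\|\ge|g^2p-p|-|gp-p|-2\delta$. In (b), take $p$ on the cylinder, at a quasi-centre of an orbit, or far out towards the fixed point, according as $g$ is loxodromic, elliptic or parabolic. The cylinder is the $20\delta$-neighbourhood of the union of the local $(1,\delta)$-quasi-geodesics joining the fixed points. The map $\beta$ is the Busemann quasimorphism.

### 2.2. The small cancellation theorem

Let $\mathcal Y$ be a $G$-invariant family of strongly quasi-convex subsets of $X$. For each $Y\in\mathcal Y$ let $H_Y$ be a subgroup stabilizing $Y$, with $H_{gY}=gH_Yg^{-1}$. Let $R$ be the normal subgroup generated by all $H_Y$.

The *cone-off* $\dot X$ is obtained by attaching to $X$ a hyperbolic cone of radius $\rho$ over each $Y\in\mathcal Y$. It is a length space on which $G$ acts by isometries. The *depth* of a point is its distance from $X$. We use two properties of this construction [C16, Section 4].

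**(C1)** A point $p$ of the cone over $Y$ is at distance $\operatorname{depth}(p)$ from a point of $Y$, called its *foot*, and at distance $\rho-\operatorname{depth}(p)$ from the apex. Distinct apices are at least $2\rho$ apart. Consequently, an element which moves $p$ by less than $2\operatorname{depth}(p)$ fixes the apex, that is, it stabilizes $Y$.

**(C2)** For $p,q\in X$ we have $|p-q|_{\dot X}\le|p-q|_X$. If $|p-q|_{\dot X}<2\rho$, then $|p-q|_X\le\pi\sinh(|p-q|_{\dot X}/2)$.

A point of $X$ is its own foot. The group $\bar G=G/R$ acts on $\bar X=\dot X/R$ with the quotient metric. Bars will denote images in these quotients.

The next theorem goes back to [DG]. It follows from [C14, Theorem 6.11 and Proposition 3.15]; see [C18, Theorem 4.8] or [CSW, Theorem 4.12] for this formulation.

**Theorem 2.2.** *There are absolute constants $\delta_0,\delta_1,\Delta_0,\rho_0>0$ with the following property. Suppose that $\delta\le\delta_0$, that $\rho\ge\rho_0$, and that:*

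- *the $5\delta$-neighbourhoods of distinct members of $\mathcal Y$ intersect in sets of diameter at most $\Delta_0$;*
- *every non-trivial element of every $H_Y$ moves all points of $X$ by at least $10\pi\sinh\rho$.*

*Then $\bar X$ is a $\delta_1$-hyperbolic length space. Every non-trivial element of $R$ moves every point of $\dot X$ of depth at most $\rho/2$ by at least $\rho/5$.*

## 3. Burnside quotients

### 3.1. Axioms

Let $n$ be odd, and put $L=10\kappa$. For positive $\delta,\epsilon,A$, call an action of $G$ on a $\delta$-hyperbolic length space *$(\delta,\epsilon,A)$-good* if it satisfies two conditions.

**(G1)** Every $g\in G$ satisfies $g^n=1$ or $\|g\|\ge\epsilon$.

**(G2)** If $|p-q|\ge A$, and two conjugate elements of $G$ both move $p$ and $q$ by at most $L\delta$, then these elements are equal.

### 3.2. Consequences of (G1) and (G2)

In this subsection the action is $(\delta,\epsilon,A)$-good.

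**Lemma 3.1.** *Let $h$ be loxodromic and $E=E(h)$. Then $E=E^+(h)$ is abelian, and every non-trivial element of $E^n$ has stable length at least $n\epsilon$.*

*Proof.* A loxodromic element of $E$ lies in $E^+(h)$. Any other element of $E$ has odd order by (G1), so it cannot swap the two fixed points. Thus $E=E^+(h)$.

Let $u\in E$ and $\|u\|\le\kappa\delta$. Then $u$ and all its conjugates in $E$ move the points of the unbounded set $Y_h$ by at most $2\kappa\delta$. By (G2), $u$ is central in $E$.

This applies to every commutator $u$, because $|\beta(u)|$ is then at most the defect of $\beta$. So $E$ is nilpotent, and therefore the homogeneous quasimorphism $\beta$ is a homomorphism. Its kernel is central. By (G1), the kernel has exponent $n$ and the image is discrete. Hence $E=\ker\beta\times\langle h_0\rangle$ with $\|h_0\|\ge\epsilon$, and $E^n=\langle h_0^n\rangle$. ∎

**Lemma 3.2.** *Let $d\ge\delta$ and $|p-q|\ge A+Ld$. If two conjugate elements $g,g'$ both move $p$ and $q$ by at most $d$, then $g=g'$.*

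*Proof.* Let $\sigma\colon[0,\ell]\to X$ be a segment from $p$ to $q$. The points $p'=\sigma(2\kappa d)$ and $q'=\sigma(\ell-2\kappa d)$ are at least $A$ apart. By Lemma 2.1(a), $g$ and $g'$ act on the middle part of $\sigma$ as shifts by $\pm\|g\|$, with error at most $\kappa\delta$. Here $\|g\|\le d$. So a word of length at most $6$ in $g^{\pm1},g'^{\pm1}$ whose shifts add up to zero moves $p'$ and $q'$ by at most $6\kappa\delta$.

If $\|g\|=0$, this applies to $g$ and $g'$ themselves, and (G2) gives $g=g'$.

If $\|g\|>0$, it applies to $u=g^{-1}g'^{-1}gg'$ and to $g^{-1}ug$. By (G2), $u$ commutes with $g$. So the loxodromic element $g'^{-1}gg'=gu$ commutes with $g$, and hence has the same pair of fixed points. This means that $g'\in E(g)$, and so $g'$ has that pair of fixed points too. An element conjugating $g$ to $g'$ therefore lies in the abelian group $E(g)$. Thus $g=g'$. ∎

### 3.3. The inductive step

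We now fix absolute constants, in the order shown:
$$\delta=\max\{1,\delta_1\},\qquad d=2L\delta,\qquad D=\pi\sinh(3d/2),\qquad\rho=\max\{\rho_0,100D\},\qquad A=4LD,$$
$$\eta=\min\Big\{\frac12,\frac{\delta_0}{\delta},\frac{\Delta_0}{A}\Big\},\qquad N=\Big\lceil\frac{D}{\eta\delta}\Big\rceil,\qquad\epsilon=\frac1N,\qquad n_0=\frac{10\pi\sinh\rho}{\eta\epsilon}.$$
Note that $D\ge d$. From now on $n\ge n_0$ is odd, and *good* means $(\delta,\epsilon,A)$-good.

**Proposition 3.3.** *Suppose $G$ has a good action on $X$. Then there are a quotient $\bar G=G/R$, a good action of $\bar G$ on a space $\bar X$, and an equivariant $\eta$-Lipschitz map $X\to\bar X$. No non-trivial element of $R$ fixes a point of $X$.*

The proof occupies the rest of this subsection.

**The quotient.** Let $X'$ be $X$ with its metric multiplied by $\eta$. The action on $X'$ is $(\eta\delta,\eta\epsilon,\eta A)$-good. Call a loxodromic element $h$ *short* if $\|h\|\le\eta\delta$ in $X'$. Let $\mathcal Y$ consist of the cylinders $Y_h\subset X'$ of the short elements, and put $H_{Y_h}=E(h)^n$.

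Let $h,h'$ be short, and let $p,q$ lie in the $5\eta\delta$-neighbourhoods of both $Y_h$ and $Y_{h'}$. By Lemma 2.1(c), $h$ and $h'$ move $p$ and $q$ by at most $(11+\kappa)\eta\delta$. So $h$ and $h'^{-1}hh'$ move them by at most $L\eta\delta$. If $|p-q|\ge\eta A$, then $h$ and $h'$ commute by (G2), and $Y_h=Y_{h'}$. Thus the overlaps of distinct cylinders have diameter at most $\eta A\le\Delta_0$.

By Lemma 3.1, non-trivial elements of $H_Y$ have stable length at least $n\eta\epsilon\ge10\pi\sinh\rho$. Also $\eta\delta\le\delta_0$. So Theorem 2.2 applies to $X'$, and gives $R$, $\dot X$ and a $\delta$-hyperbolic space $\bar X$. The natural map $X\to\bar X$ is $\eta$-Lipschitz, and no non-trivial element of $R$ fixes a point of $X$. It remains to verify (G1) and (G2) for $\bar G$.

**Lifts.** Call a point of $\dot X$ *shallow* if its depth is at most $d$, and *deep* otherwise. Suppose that $\bar g\in\bar G$ moves $\bar p$ by less than $d$. Then some preimage $g\in G$ moves $p$ by less than $d$.

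If $p$ is shallow, Theorem 2.2 shows that $g$ is the only preimage of $\bar g$ which moves $p$ by less than $\rho/10$. In this case we call $g$ the *lift of $\bar g$ at $p$*. We record three observations.

**(L1)** If $p$ is shallow, the lift $g$ moves the foot of $p$ by at most $D$ in $X'$. Indeed, it moves the foot by less than $3d$ in $\dot X$, and (C2) applies.

**(L2)** If $p$ has depth exactly $d$ in the cone over $Y$, the lift $g$ stabilizes $Y$ and moves every point of $Y$ by at most $2D$ in $X'$. Indeed, $g$ stabilizes $Y$ by (C1), and $\|g\|\le D$ in $X'$ by (L1). Now use Lemmas 3.1 and 2.1(c).

**(L3)** If $p$ is a deep point of the cone over $Y$, then by (C1) $\bar g$ lies in the image $\bar E_Y$ of the stabilizer of $Y$. The group $\bar E_Y$ is abelian, has exponent $n$, and is the stabilizer of the image of the apex.

Call a path in $\dot X$ *taut* if its length exceeds the distance between the images of its ends in $\bar X$ by at most $\delta$. The image of a taut path is a segment. Any point of $\dot X$ can be joined by a taut path to some preimage of any given point of $\bar X$.

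**Lemma 3.4.** *Let $p,q$ be the ends of a taut path, and suppose both are shallow. If $\bar g$ moves $\bar p$ and $\bar q$ by at most $L\delta$, then its lifts at $p$ and at $q$ coincide.*

*Proof.* By Lemma 2.1(a), $\bar g$ moves the image of each point of the path by at most $(L+\kappa)\delta<d$. So it has a lift at each shallow point of the path. Two such points at distance at most $d$ give the same lift, because $3d<\rho/10$.

The deep points of the path form open arcs, and only finitely many of these are longer than $d$. The ends $p_1,p_2$ of such an arc have depth exactly $d$ and lie in the same cone. By (L2), the lift at $p_1$ moves $p_2$ by at most $2D+2d<\rho/10$. So it is also the lift at $p_2$. We can pass from $p$ to $q$ in finitely many steps of these two kinds. ∎

**Lemma 3.5.** *Let $p,p'$ be shallow, and let $\bar g,\bar g'$ be conjugate elements which move $\bar p,\bar p'$, respectively, by at most $L\delta$. Then the lift $g$ of $\bar g$ at $p$ and the lift $g'$ of $\bar g'$ at $p'$ are conjugate in $G$.*

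*Proof.* Write $\bar g=\bar f^{-1}\bar g'\bar f$. Then $\bar g$ moves $\bar f^{-1}\bar p'$ by at most $L\delta$. Join $p$ by a taut path to a preimage of this point. That preimage is $f^{-1}p'$ for some preimage $f$ of $\bar f$, and the lift of $\bar g$ at it is $f^{-1}g'f$. By Lemma 3.4, $g=f^{-1}g'f$. ∎

**Verification of (G1).** Suppose $\|\bar g\|<\epsilon$. By Lemma 2.1(b), there is a point $\bar p$ which each of $\bar g,\bar g^2,\dots,\bar g^N$ moves by at most $1+\kappa\delta<d$. If $p$ is deep, then $\bar g^n=1$ by (L3).

If $p$ is shallow, let $g_m$ be the lift of $\bar g^m$ at $p$. The element $g_1g_m$ moves $p$ by less than $2d$, so it equals $g_{m+1}$ for $m<N$. Hence $g_N=g_1^N$. By (L1), $\|g_1\|\le D/N\le\eta\delta$ in $X'$. If $g_1$ is loxodromic, it is short, and $g_1^n\in R$. Otherwise $g_1^n=1$ by (G1) for $G$. In both cases $\bar g^n=1$.

**Verification of (G2).** Let $\bar g'$ and $\bar g=\bar f^{-1}\bar g'\bar f$ both move $\bar p$ and $\bar q$ by at most $L\delta$, where $|\bar p-\bar q|\ge A$. Choose the preimages $p,q$ to be the ends of a taut path.

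*Case 1. Both $p$ and $q$ are shallow.* Let $g,g'$ be the lifts at $p$. They are conjugate by Lemma 3.5, and they are also the lifts at $q$ by Lemma 3.4. By (L1), they move the feet of $p$ and $q$ by at most $D$ in $X'$. The distance between these feet in $X'$ is at least
$$A-2d\ge\eta A+LD.$$
Lemma 3.2, applied in $X'$, gives $g=g'$.

*Case 2. One of $p,q$ is deep.* Let it lie in the cone over $Y$, with apex $v$. By (L3), $\bar g,\bar g'\in\bar E_Y$. If $\bar f\bar v=\bar v$, then $\bar f$ also lies in this abelian group, and $\bar g=\bar g'$.

Otherwise $\bar g$ fixes the two distinct points $\bar v$ and $\bar f^{-1}\bar v$. A taut path from $v$ to a preimage of $\bar f^{-1}\bar v$ must leave the cone over $Y$. So it contains a point $p_1$ of that cone of depth exactly $d$. By Lemma 2.1(a), $\bar g$ moves $\bar p_1$ by at most $(1+\kappa)\delta\le L\delta$. Similarly, $\bar g'$ fixes $\bar v$ and $\bar f\bar v$, and we find a point $p_1'$ with the same properties for $\bar g'$.

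Let $g$ and $g'$ be the lifts of $\bar g$ at $p_1$ and of $\bar g'$ at $p_1'$. They are conjugate by Lemma 3.5. By (L2), they move every point of the unbounded set $Y$ by at most $2D$ in $X'$. Lemma 3.2 again gives $g=g'$.

This proves Proposition 3.3. ∎

### 3.4. Actions on trees

**Theorem 3.6.** *Let $n\ge n_0$ be odd. Let $\Gamma$ act without inversions on a simplicial tree $T$, with vertex stabilizers of exponent $n$. Suppose that any two conjugate elements of $\Gamma$ which fix pointwise a common reduced path of three edges are equal. Then every vertex stabilizer embeds in $\Gamma/\Gamma^n$.*

*Proof.* Give the edges length $1$. Every element either fixes a vertex or has stable length at least $1\ge\epsilon$, so (G1) holds.

The tree is $\delta'$-hyperbolic for $\delta'=1/(2L)$. An element which moves $p$ and $q$ by at most $1/2$ fixes the geodesic $[p,q]$, except possibly for end pieces of length $1/4$. If $|p-q|\ge5$, what remains contains three consecutive edges. So the action is $(\delta',\epsilon,5)$-good. Since $A\ge5+L^2\delta$, Lemma 3.2 shows that it is good.

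Iterating Proposition 3.3, we obtain quotients $\Gamma=G_0\to G_1\to\cdots$ with good actions on spaces $T=X_0,X_1,\dots$. An element $g\in\Gamma$ has stable length at most $\eta^i\|g\|$ on $X_i$. For large $i$ this is less than $\epsilon$, so $g^n=1$ in $G_i$. Hence $\Gamma^n$ lies in the union of the kernels of the maps $\Gamma\to G_i$.

A non-trivial element which fixes a vertex of $T$ fixes a point of every $X_i$. By the last assertion of Proposition 3.3, it remains non-trivial in every $G_i$. So it does not lie in $\Gamma^n$. ∎

## 4. Proof of Theorem 1.2

Let $n\ge n_0$ be odd and so large that, in free Burnside groups of exponent $n$ and finite rank, all finite subgroups and all centralizers of non-trivial elements are cyclic ([A79, Chapters VI, VII] or [O91, Theorems 19.5, 19.6]).

It follows that *two conjugate elements of a cyclic subgroup of $B$ are equal*. Indeed, if $b$ and $g^{-1}bg$ lie in one cyclic subgroup, then $g$ normalizes $\langle b\rangle$. So $\langle g,b\rangle$ is finite, hence cyclic, and $g^{-1}bg=b$.

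Let $C$ be the free Burnside group of exponent $n$ whose basis consists of disjoint copies of the basis of $B$, one for each $i\in I$. Let $\iota_i\colon B\to C$ be the corresponding embeddings. Let $r_i\colon C\to B$ be the left inverse of $\iota_i$ which kills the other copies, and let $r\colon C\to B$ satisfy $r\iota_i=\mathrm{id}$ for all $i$. Put
$$P_{ij}=\{(\iota_ib,\iota_jb):b\in B\}\le C\times C.$$

Form a graph of groups with two vertex groups, $C\times C$ and $K\times B$, and one edge for each pair $(i,j)$. The edge group is $B$, embedded by
$$b\mapsto(\iota_ib,\iota_jb)\in C\times C,\qquad b\mapsto\lambda_{ij}(b)\,b\in K\times B.$$
Its fundamental group $\Gamma$ is generated by the vertex groups and elements $z_{ij}$, one of which is trivial, subject to
$$z_{ij}^{-1}(\iota_ib,\iota_jb)z_{ij}=\lambda_{ij}(b)\,b.$$
Let $T$ be the Bass–Serre tree.

Define a homomorphism $\chi\colon\Gamma\to B$ by sending $(g_1,g_2)\in C\times C$ to $r(g_1)$, projecting $K\times B$ onto $B$, and killing every $z_{ij}$. It respects the relations and is injective on every edge stabilizer.

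**Lemma 4.1.** *The pointwise stabilizer of a reduced path of three edges in $T$ is cyclic.*

*Proof.* Two consecutive edges of the path meet at a vertex whose stabilizer is conjugate to $C\times C$. So it suffices to show that
$$Q=P_{ij}\cap gP_{i'j'}g^{-1},\qquad g=(g_1,g_2)\in C\times C,$$
is cyclic whenever $(i',j')\ne(i,j)$ or $g\notin P_{ij}$.

If $i'\ne i$, applying $r_i$ to the first coordinate shows that $Q=1$. If $j'\ne j$, apply $r_j$ to the second coordinate instead.

Now let $(i',j')=(i,j)$ and $g\notin P_{ij}$. Changing $g$ within the coset $gP_{ij}$, we may assume that $r_i(g_1)=1$. Suppose
$$(\iota_ib,\iota_jb)=g(\iota_ib',\iota_jb')g^{-1}.$$
Applying $r_i$ to the first coordinate gives $b=b'$. So $g_1$ commutes with $\iota_ib$, and $g_2$ commutes with $\iota_jb$. One of $g_1,g_2$ is non-trivial. The corresponding coordinate projection embeds $Q$ in the centralizer of that element in $C$, which is cyclic. ∎

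Suppose that conjugate elements $g,g'\in\Gamma$ fix a common reduced path of three edges. By Lemma 4.1, $\chi(g)$ and $\chi(g')$ are conjugate elements of a cyclic subgroup of $B$, so they are equal. Since $\chi$ is injective on edge stabilizers, $g=g'$.

By Theorem 3.6, $K\times B$ embeds in $M=\Gamma/\Gamma^n$. Let $u_i(b)$ and $v_j(b)$ be the images in $M$ of $(\iota_ib,1)$ and $(1,\iota_jb)$. Together with the images of the $z_{ij}$, they satisfy the required relations. This proves Theorem 1.2, and with it Theorem 1.1. ∎

## References

[A79] S. I. Adian, *The Burnside problem and identities in groups*, Springer, 1979.

[A82] S. I. Adian, Random walks on free periodic groups, *Izv. Akad. Nauk SSSR Ser. Mat.* 46 (1982), 1139–1149.

[BDH] G. Baumslag, E. Dyer, A. Heller, The topology of discrete groups, *J. Pure Appl. Algebra* 16 (1980), 1–47.

[CST] A. Cascioli, S. Shepherd, K. Tent, A new proof of nonamenability for free Burnside groups of odd exponent, arXiv:2611.16826.

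[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[C14] R. Coulon, On the geometry of Burnside quotients of torsion free hyperbolic groups, *Internat. J. Algebra Comput.* 24 (2014), 251–345.

[C16] R. Coulon, Partial periodic quotients of groups acting on a hyperbolic space, *Ann. Inst. Fourier* 66 (2016), 1773–1857.

[C18] R. Coulon, Infinite periodic groups of even exponents, arXiv:1810.08372.

[CSW] R. Coulon, A. Sisto, H. Wilton, Power quotients of surface groups and mapping class groups, arXiv:2507.13701.

[DG] T. Delzant, M. Gromov, Courbure mésoscopique et théorie de la toute petite simplification, *J. Topol.* 1 (2008), 804–836.

[HNN] G. Higman, B. H. Neumann, H. Neumann, Embedding theorems for groups, *J. London Math. Soc.* 24 (1949), 247–254.

[I02] S. V. Ivanov, On HNN-extensions in the class of groups of large odd exponent, arXiv:math/0210190.

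[I03] S. V. Ivanov, On subgroups of free Burnside groups of large odd exponent, *Illinois J. Math.* 47 (2003), 299–304.

[I05] S. V. Ivanov, Embedding free Burnside groups in finitely presented groups, *Geom. Dedicata* 111 (2005), 87–105.

[LM] Y. Lodha, J. T. Moore, A nonamenable finitely presented group of piecewise projective homeomorphisms, *Groups Geom. Dyn.* 10 (2016), 177–200.

[O80] A. Yu. Ol'shanskii, On the question of the existence of an invariant mean on a group, *Uspekhi Mat. Nauk* 35 (1980), no. 4, 199–200.

[O91] A. Yu. Ol'shanskii, *Geometry of defining relations in groups*, Kluwer, 1991.

[OS] A. Yu. Ol'shanskii, M. V. Sapir, Non-amenable finitely presented torsion-by-cyclic groups, *Publ. Math. IHÉS* 96 (2003), 43–169.
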